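\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\begin{document}
\title[Generic nonexistence for supercritical problems]{Generic Nonexistence for Supercritical Problems in Dimensions Two and Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^2$ be a smooth bounded domain with first Dirichlet eigenvalue $\lambda_1$. In a concentric annulus the problem
\[
-\Delta u=\lambda ue^{u^p}\quad\hbox{in }\Omega,\qquad u=0\quad\hbox{on }\partial\Omega,
\]
has a positive solution for all $p>2$ and $0<\lambda<\lambda_1$. We prove that this is exceptional. In a generic domain with any number of holes, and in every eccentric annulus, there is no positive solution when $C/p\le\lambda_1-\lambda\le c$. The order $1/p$ is optimal. Thus no topological condition guarantees solvability beyond the Moser--Trudinger growth. With one more parameter in the equation, nonexistence occurs for every $p>2$. We also obtain an interval of nonexistence for $-\Delta u=\lambda u+u^p$, $p$ large, in $C^1$-generic domains of $\R^3$ of arbitrary topology. No symmetry, energy bound or Morse index bound is assumed.
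\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a smooth bounded domain, and denote by $\lambda_1$ its first Dirichlet eigenvalue. We study the solvability of
\begin{equation}\label{main}
\begin{cases}
-\Delta u=\lambda ue^{u^p}&\text{in }\Omega,\\
u>0&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\qquad p>2.
\end{equation}
Solutions are always classical. The condition $0<\lambda<\lambda_1$ is necessary.

For $1<p\le2$, the range allowed by the Moser--Trudinger inequality \cite{moser,trudinger}, this condition is also sufficient in every domain \cite{adi,dmr}. At critical growth, holes in the domain produce further solutions \cite{struwe,dpmr}. Much less is known for $p>2$. The disc has been analysed by Naimen \cite{naimen} and by Kikuchi and Kumagai \cite{kk}. Del Pino, Guerra and Musso \cite{dgm} constructed towers of bubbles for $p=2+\ve$ in domains with two axes of symmetry. In a concentric annulus the radial problem is compact, and, as observed by Kazdan and Warner \cite{kw} for powers, growth plays no role: \eqref{main} is solvable for all $p$ and all $\lambda\in(0,\lambda_1)$.

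It is natural to ask whether every domain with a hole behaves like the annulus. This is the planar form of a question of Rabinowitz, recorded by Brezis \cite{brezis}: does nontrivial topology imply existence for supercritical problems, as it does at the critical Sobolev exponent by the theorem of Bahri and Coron \cite{bc}? For powers, Passaseo \cite{pa1,pa2} found counterexamples in dimension $N\ge4$; see \cite{cps} for equations with a linear term. They are tubes around spheres of codimension at least three, and have no analogue in dimensions two and three. The planar nonexistence results of Molle and Passaseo \cite{mp}, for quasilinear equations, concern contractible domains.

We show that the answer in the plane is negative, and that it is negative in most domains. Let $\varphi>0$ be the first eigenfunction, normalized by $\max\varphi=1$, and set
\[
\Sigma:=\{x\in\Omega:\varphi(x)=1\}.
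\]
Two smooth bounded domains are $C^1$-close if one is the image of the other under a smooth diffeomorphism which is $C^1$-close to the identity. A property is \emph{generic} if it holds on a set of domains which is open and dense for this topology. Such a set contains domains of every diffeomorphism type.

Our main theorem reads as follows.

\begin{theorem}\label{teo1}
Let $\Omega\subset\R^2$ be a smooth bounded domain for which $\Sigma$ is finite. There are $c,C>0$, depending only on $\Omega$, such that for every $p\ge3$ problem \eqref{main} has no solution if
\[
\frac Cp\le\lambda_1-\lambda\le c,
\]
and has a solution if $0<\lambda_1-\lambda\le c/p$.

The set $\Sigma$ is finite for a generic domain, for every simply connected domain, and for every annulus bounded by two circles with different centres.
\end{theorem}

The hypothesis fails only when $\varphi$ attains its maximum along a closed curve surrounding a hole. The concentric annulus shows that it cannot be dropped. For $p$ large, the continuum of solutions bifurcating from $(\lambda_1,0)$ cannot cross the interval of nonexistence. It is therefore unbounded in $L^\infty(\Omega)$ within the strip $\lambda_1-C/p<\lambda<\lambda_1$, whatever the topology.

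The phenomenon is not confined to large exponents. Let us give the linear and the exponential parts of \eqref{main} separate coefficients:
\begin{equation}\label{two}
-\Delta u=\lambda u+\mu u\bigl(e^{u^p}-1\bigr),\quad u>0\quad\hbox{in }\Omega,\qquad u=0\quad\hbox{on }\partial\Omega.
\end{equation}
For $1<p\le2$ this problem is solvable in every domain, for all $\mu>0$ and $0<\lambda<\lambda_1$ \cite{adi,dmr}. This fails as soon as $p>2$.

\begin{theorem}\label{teo2}
Let $p>2$ and
\[
\theta_p:=2^{1/p}\Bigl(\frac{p-2}{p-1}\Bigr)^{1-1/p}\in(0,1).
\]
Assume that $\Omega\subset\R^2$ is such that $\Sigma$ is finite and $\varphi$ has no critical value in $[\theta_p,1)$. Then there are $c,C,\mu_0>0$ such that \eqref{two} has no solution if
\[
0<\mu\le\mu_0,\qquad C|\log\mu|^{-1/p}\le\lambda_1-\lambda\le c.
\]
For every $p>2$ there are such domains with any prescribed number of holes.
\end{theorem}

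If the nonlinearity is translated instead, the conclusion is generic for each supercritical exponent. In this form it also holds in dimension three.

\begin{theorem}\label{teo3}
Consider positive solutions vanishing on $\partial\Omega$.
\begin{enumerate}
\item Let $p_0>2$, and let $\Omega\subset\R^2$ be such that $\Sigma$ is finite. There are $c,C>0$ such that, for all $p\ge p_0$ and $k\ge0$, the equation
\[
-\Delta u=\lambda ue^{(u-k)_+^p}
\]
has no solution if $C\ve\le\lambda_1-\lambda\le c$, and has a solution if $0<\lambda_1-\lambda\le c\ve$. Here $\ve=p^{-1}(1+k)^{-1}$.
\item Let $p_0>5$. For a generic domain $\Omega\subset\R^3$ there are $c,C>0$ such that, for all $p\ge p_0$ and $k\ge0$, the equation
\[
-\Delta u=\lambda u+(u-k)_+^p
\]
has no solution if
\[
C\ve^{3/2}\le\lambda_1-\lambda\le\frac c{p\log(2+k)},
\]
and has a solution if $0<\lambda_1-\lambda\le c\ve^{3/2}$. Here $\ve=p^{-1}(1+k)^{1/p-1}$.
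\end{enumerate}
\end{theorem}

Both intervals of nonexistence are nonempty when $p+k$ is large. The exponents $2$ and $5$ cannot be lowered, since below them the mountain pass theorem gives a solution for every $\lambda\in(0,\lambda_1)$. For $k=0$, part (2) concerns the supercritical form $-\Delta u=\lambda u+u^p$ of the Brezis--Nirenberg equation \cite{bn}. In a generic domain of $\R^3$, with any number of handles and cavities, this equation has no positive solution when
\[
Cp^{-3/2}\le\lambda_1-\lambda\le cp^{-1}.
\]
For radial solutions in a ball with $p\to\infty$, see \cite{mps}. Our method gives no information when $\lambda$ is far from $\lambda_1$. It also does not decide whether \eqref{main} itself can have an interval of nonexistence in a domain with holes when $p$ is close to $2$.

Let us describe the mechanism. After scaling, each equation takes the form $-\Delta u=\lambda u+g(u)$, where $g$ is negligible below the level $1$ and rises over a layer of thickness $\ve$. When $\delta=\lambda_1-\lambda$ is small, $u$ is close in $L^1$ to a multiple of $\varphi$, and $g(u)$ has mass $m\asymp\delta$. We show that this mass sits near $\Sigma$. There, a local Pohozaev identity compares its self-interaction, of order $m^2$ in the plane, with the integral of the primitive of $g$, of order $\ve m$. The concavity of $\varphi$ contributes with a favourable sign, and $\delta\le C\ve$ follows. The topology of $\Omega$ plays no part in this computation.

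The difficulty is to locate the mass. The solutions are not bounded in $L^\infty$, and they might contain any number of bubbles and towers, for instance near the saddle points of $\varphi$ which the topology creates. In the plane we exclude this by a pointwise bound under a small mass condition. It is proved by iterating the Brezis--Merle inequality \cite{bm} against the Pohozaev identity, and the iteration gains a fixed factor precisely when the growth is supercritical. In dimension three we must also exclude concentration along curves. In the interior we do so by slicing. On the boundary we use a vector field of the type considered by Passaseo \cite{pa1} and Schaaf \cite{schaaf}. We need it only along $\partial\Omega$, and we prove that it then exists generically.

Section~\ref{sec2} contains the normalization and the first estimates. In Section~\ref{sec3} we state three propositions and deduce the theorems from them. These propositions are proved in Sections~\ref{sec4}, \ref{sec5} and \ref{sec6}.

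\section{Normalization of the problem and first estimates}\label{sec2}

In this section $\Omega\subset\R^N$ with $N=2$ or $3$. Consider
\begin{equation}\label{eq}
-\Delta u=\lambda u+g(u),\quad u>0\quad\hbox{in }\Omega,\qquad u=0\quad\hbox{on }\partial\Omega,
\end{equation}
where $g\in C^1([0,\infty))$ is nondecreasing and $g(0)=0$. We set
\[
G(s):=\int_0^sg,\qquad\delta:=\lambda_1-\lambda .
\]
Integrals with no domain indicated are taken over $\Omega$.

\subsection{Decomposition along the first eigenfunction}

For a solution $u$ we write
\[
u=t\varphi+w,\qquad\int w\varphi=0,\qquad m:=\int g(u)\varphi .
\]
Then $t>0$, and
\begin{equation}\label{eqw}
m=\delta t\int\varphi^2,\qquad-\Delta w=g(u)+\lambda w-\delta t\varphi .
\end{equation}

\begin{lemma}[distance from the eigenspace]\label{lem:basic}
Assume that $0<\delta\le\lambda_1/2$ and that $(s-1)_+\le Ag(s)$ for all $s\geq0$. Then
\[
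\|w\|_{L^1}\le Cm,\qquad\int(\varphi-1/t)_+\,\varphi\le C\delta,
\]
with $C=C(\Omega,A)$. In particular, if $\delta\to0$ with $A$ fixed, then $\limsup t\le1$ and $m=O(\delta)$.
\end{lemma}

\begin{proof}
Let $\psi\in H_0^1(\Omega)$ be orthogonal to $\varphi$ and solve $(-\Delta-\lambda)\psi=\operatorname{sgn}w-\alpha\varphi$, where $\alpha$ makes the right-hand side orthogonal to $\varphi$. Since $\lambda$ stays away from the second eigenvalue, $\|\psi\|_{C^1(\overline\Omega)}\le C$. By Hopf's lemma, $|\psi|\le C\varphi$. Testing \eqref{eqw} with $\psi$ gives $\int|w|=\int g(u)\psi\le Cm$. Consequently
\[
\int(t\varphi-1)_+\varphi\le\int(u-1)_+\varphi+\int|w|\le Cm\le C\delta t,
\]
and we divide by $t$.
\end{proof}

\subsection{The normalized nonlinearities}

For $p>2$ and $0<\ve\le1/p$, put
\begin{equation}\label{defy}
y=y(s):=\Bigl(1+\frac{s-1}{p\ve}\Bigr)_+ .
\end{equation}
Then $y(0)=0$, $y(1)=1$, and
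\begin{equation}\label{bern}
1+\frac{s-1}\ve\le y^p\le e^{(s-1)/\ve}.
\end{equation}
Replacing $u$ by $(1+k)u$ turns the equation in Theorem~\ref{teo3}(1) into \eqref{eq} with
\begin{equation}\label{g2d}
g(s)=\lambda s\bigl(e^{y^p}-1\bigr),\qquad\ve=\frac1{p(1+k)} .
\end{equation}
For Theorem~\ref{teo3}(2), let $\kappa\ge1$ solve $\kappa-k=\kappa^{1/p}$. Replacing $u$ by $\kappa u$ gives \eqref{eq} with
\begin{equation}\label{g3d}
g(s)=y^p,\qquad\ve=p^{-1}\kappa^{1/p-1}.
\end{equation}
Since $1+k\le\kappa\le1+2k$, this $\ve$ differs from the one in the theorem by a factor of at most $2$.

\begin{lemma}[solutions near the first eigenvalue]\label{lem:exist}
Let $g$ be given by \eqref{g2d} if $N=2$ and by \eqref{g3d} if $N=3$. There is $c=c(\Omega)>0$ such that \eqref{eq} has a solution whenever $0<\delta\le c\ve^{N/2}$.
\end{lemma}

\begin{proof}
By the global bifurcation theorem \cite{rab}, an unbounded continuum of positive solutions in $\R\times C(\overline\Omega)$ emanates from $(\lambda_1,0)$. It lies in $\{\lambda\le\lambda_1\}$. Either it reaches $\lambda=\lambda_1/2$, and we are done, or it contains a solution with $\lambda\ge\lambda_1/2$ and $\max u=u(x_0)=1$.

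For such a solution $|\Delta u|+|\nabla u|\le C$, so $\dist(x_0,\partial\Omega)\ge c$. Harnack's inequality for $1-u$ gives $1-u\le C|x-x_0|^2$ near $x_0$. Thus $u\ge1-\ve/2$ in a ball of radius $c\sqrt\ve$, and there $g(u)\ge c$ by \eqref{bern}. Hence $\delta\int u\varphi=m\ge c\ve^{N/2}$. By connectedness, all smaller positive values of $\delta$ are attained.
\end{proof}

\subsection{The maximum set in the plane}

\begin{lemma}[structure of $\Sigma$]\label{lem:sigma}
Let $N=2$. Then $\Sigma$ is a finite union of points and simple closed curves, and each curve encloses a component of $\partial\Omega$. An isolated point $\xi$ of $\Sigma$ is an isolated critical point of $\varphi$, and near $\xi$ there is a smooth vector field $X_\xi$ with
\[
X_\xi(\xi)=0,\qquad DX_\xi(\xi)=I,\qquad X_\xi\cdot\nabla\varphi\le0 .
\]
\end{lemma}

\begin{proof}
Let $\xi\in\Sigma$. Since $\Delta\varphi(\xi)<0$, we may assume that $\partial_{22}\varphi(\xi)<0$. Near $\xi$, the set $\{\partial_2\varphi=0\}$ is an analytic curve $x_2=\gamma(x_1)$, and
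\[
1-\varphi(x)=a(x_1)+b(x)\,(x_2-\gamma(x_1))^2
\]
with $a\ge0$ and $b>0$ analytic. If $a\equiv0$, then $\Sigma$ coincides locally with that curve. Otherwise there are local coordinates $z$ centred at $\xi$ in which $1-\varphi=z_1^{2j}+z_2^2$ for some $j\geq1$, and we take $X_\xi=z_1\partial_{z_1}+z_2\partial_{z_2}$. The description of $\Sigma$ follows by compactness. If a curve in $\Sigma$ bounded a region contained in $\Omega$, strict superharmonicity would give $\varphi>1$ there.
\end{proof}

\section{Nonexistence criteria and proof of the theorems}\label{sec3}

The planar criterion applies to a general nonlinearity.

\begin{proposition}[nonexistence in the plane]\label{p2}
Let $N=2$, $B\in(0,1)$, $q>2$ and $A\ge1$. Assume that $\Sigma$ is finite and that $\varphi$ has no critical value in $[B,1)$. There are $c,C>0$, depending only on $\Omega,B,q,A$, with the following property. Suppose that, for some $\ve>0$,
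\begin{gather}
(s-1)_+\le Ag(s),\quad G(s)\le\ve g(s)\quad(s\ge0),\qquad g(s)\le\ve s\quad(s\le B),\label{h1}\\
G(s)\le\frac{g(s)}{q\tau}+Ae^{\tau(s-B)_+}\qquad(s\ge0,\ \tau\ge1).\label{h2}
\end{gather}
Then \eqref{eq} has no solution if $C\ve\le\delta\le c$.
\end{proposition}

Condition \eqref{h2} with $q>2$ is the form in which supercritical growth enters.

In dimension three we use two conditions on the domain. Here $q>6$, and $\nu$ is the outer normal.
\begin{itemize}
\item[(M)] Every point of $\Sigma$ is a nondegenerate critical point of $\varphi$.
\item[(E$_q$)] There is a smooth vector field $X$ on $\R^3$ such that, at every point of $\partial\Omega$, $X\cdot\nu>0$ and
\begin{equation}\label{expand}
\Bigl(\frac12-\frac1q\Bigr)(\dv X)\,|z|^2>z\cdot DX\,z\qquad\hbox{for all }z\ne0 .
\end{equation}
\end{itemize}
Taking the trace shows that \eqref{expand} implies $\dv X>0$. Also, \eqref{expand} holds wherever the symmetric part of $DX$ is a positive multiple of the identity.

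\begin{proposition}[nonexistence in dimension three]\label{p3}
Let $N=3$ and $q>6$, and assume \textup{(M)} and \textup{(E$_q$)}. There are $c,C>0$ such that, for all $p\ge q-1$ and $0<\ve\le1/p$, problem \eqref{eq} with $g=y^p$ has no solution if
\[
C\ve^{3/2}\le\delta\le\frac cL,\qquad L:=p\log\frac e{p\ve}.
\]
\end{proposition}

\begin{proposition}[generic domains]\label{pgen}
Condition \textup{(M)} is generic for $N=2,3$. For every $q>6$, condition \textup{(E$_q$)} is generic for $N=3$.
\end{proposition}

We take these propositions for granted in the rest of this section. To verify \eqref{h1} and \eqref{h2} we use the function
\[
\omega(Y):=\frac1{e^Y-1}\sum_{j\ge1}\frac{Y^j}{j\,j!},\qquad Y>0 .
\]
Comparison of power series and l'H\^opital's rule give
\begin{equation}\label{omega}
\omega(Y)\le\min\{1,2/Y\},\qquad\lim_{Y\to\infty}Y\omega(Y)=1,
\end{equation}
and
\begin{equation}\label{prim}
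\int_0^y\bigl(e^{z^p}-1\bigr)\,dz\le\frac yp\,\omega(y^p)\bigl(e^{y^p}-1\bigr).
\end{equation}
Note that $y\,\omega(y^p)\le2$ for all $y>0$.

\begin{proof}[Proof of Theorem \ref{teo3}]
The existence statements are Lemma~\ref{lem:exist}. Nonexistence in part (2) follows from Propositions~\ref{p3} and \ref{pgen} with $q=p_0+1$, because $L\le Cp\log(2+k)$ for the value of $\ve$ in \eqref{g3d}.

For part (1), Lemma~\ref{lem:sigma} provides $B\in(0,1)$ such that $\varphi$ has no critical value in $[B,1)$. Let $g$ be as in \eqref{g2d} and put $Y=y^p$. We may assume that $\lambda\ge\lambda_1/2$ and $p_0\ve\le1-B$, by decreasing $c$ and increasing $C$. By \eqref{prim},
\begin{equation}\label{Gg}
G(s)\le\ve\,y\,\omega(Y)\,g(s)\le2\ve g(s).
\end{equation}
For $s\le B$, \eqref{bern} gives $g(s)\le2\lambda_1e^{-(1-B)/\ve}s\le C\ve s$. For $s\ge1$ we have $g(s)\ge\lambda_1s/2$. So \eqref{h1} holds with $C\ve$ in place of $\ve$.

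Fix $q\in(2,p_0)$, and fix $Y_0\ge1$ such that $Y\omega(Y)\le p_0/q$ for $Y\ge Y_0$. Since $s\le\max\{1,y\}$, we have $G(s)\le\lambda_1Y_0e^{Y_0}$ when $Y\le Y_0$. Suppose now that $Y>Y_0$ and $G(s)>g(s)/(q\tau)$. Then \eqref{Gg} gives $\tau>Y/(p_0\ve y)$, while
\[
s-B=1-B+p\ve(y-1)\ge p_0\ve y .
\]
Hence $\tau(s-B)\ge Y$, and
\[
G(s)\le2\ve\lambda_1y^{2-p}e^Y\le\lambda_1e^{\tau(s-B)} .
\]
This proves \eqref{h2}, and Proposition~\ref{p2} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo1}]
The first assertion is Theorem~\ref{teo3}(1) with $k=0$ and $p_0=3$. The set $\Sigma$ is finite generically by Proposition~\ref{pgen}, and in simply connected domains by Lemma~\ref{lem:sigma}.

Let now $\Omega=\{|x|<R\}\setminus\{|x-ae_1|\le r\}$ with $0<a<R-r$. Put $\Omega^+=\Omega\cap\{x_1>0\}$ and $x^*=(-x_1,x_2)$. The set $\Omega^+$ is connected, and $x^*\in\Omega$ for $x\in\Omega^+$. The function $z(x)=\varphi(x^*)-\varphi(x)$ solves $-\Delta z=\lambda_1z$ in $\Omega^+$. It is non-negative on $\partial\Omega^+$ and positive at $(a+r)e_1$. The first eigenvalue of $\Omega^+$ exceeds $\lambda_1$, so $z>0$ in $\Omega^+$ by the maximum principle. Thus $\Sigma\cap\Omega^+=\emptyset$. Every closed curve around the hole meets $\Omega^+$, so $\Sigma$ is finite by Lemma~\ref{lem:sigma}.
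\end{proof}

\begin{proof}[Proof of Theorem \ref{teo2}]
A direct computation gives
\[
\theta_p=\min_{s>0}\Bigl[\Bigl(1-\frac2p\Bigr)s+\frac2p\,s^{1-p}\Bigr].
\]
Choose $B\in(0,\theta_p)$ such that $\varphi$ has no critical value in $[B,1)$. By continuity there is $q'\in(2,p)$ with $B\le(1-q'/p)s+(q'/p)s^{1-p}$ for all $s>0$. Equivalently,
\begin{equation}\label{theta}
\frac p{q'}\,s^{p-1}(s-B)\ge s^p-1 .
\end{equation}
Fix $q\in(2,q')$, and let $\ell=|\log\mu|$ be large. Replacing $u$ by $\ell^{1/p}u$ turns \eqref{two} into \eqref{eq} with
\[
g(s)=e^{-\ell}s\bigl(e^Y-1\bigr),\qquad Y=\ell s^p .
\]
By \eqref{prim},
\[
G(s)\le\frac sp\,\omega(Y)g(s)\le\ell^{-1/p}g(s).
\]
Moreover $g(s)\ge s/2$ for $s\ge1$, and $g(s)\le e^{-\ell(1-B^p)}s$ for $s\le B$. So \eqref{h1} holds with $\ve=\ell^{-1/p}$.

For $s\le1$ we have $G(s)\le1$. For $s\ge1$ we have $Y\omega(Y)\le q'/q$, since $\ell$ is large. If in addition $G(s)>g(s)/(q\tau)$, then $\tau>(p/q')\ell s^{p-1}$. By \eqref{omega} and \eqref{theta},
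\[
G(s)\le e^{\ell(s^p-1)}\le e^{\tau(s-B)} .
\]
Thus \eqref{h2} holds, and Proposition~\ref{p2} gives the nonexistence statement.

Finally, consider smooth domains with $\{|x|<1-\eta\}\subset\Omega\subset\{|x|<1\}$. They can have any number of holes. The maximum principle gives $\varphi\le\lambda_1(1-|x|^2)/4$. As $\eta\to0$, it follows that $\varphi$, extended by zero, converges to the first eigenfunction of the disc, uniformly and in $C^2_{\rm loc}$. For small $\eta$, the only critical point in $\{\varphi\ge\theta_p\}$ is therefore a nondegenerate maximum.
\end{proof}

\section{The planar problem}\label{sec4}

This section is devoted to Proposition~\ref{p2}. Let $\Gamma(x)=-\frac1{2\pi}\log|x|$. For a vector field $X\in C_c^\infty(\R^2;\R^2)$ define the bounded kernel
\[
\mathcal K_X(x,x'):=\frac{(X(x)-X(x'))\cdot(x-x')}{|x-x'|^2}.
\]
If $\varrho$ is bounded with compact support, the symmetrization familiar from vortex dynamics (see \cite{delort}) gives
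\begin{equation}\label{sym}
\int_{\R^2}\varrho\,X\cdot\nabla(\Gamma*\varrho)=-\frac1{4\pi}\iint\mathcal K_X(x,x')\varrho(x)\varrho(x')\,dx\,dx' .
\end{equation}

\subsection{A pointwise bound}

We write $D_r$ for the disc of radius $r$ about the origin, and $\bar u(r)$ for the mean of $u$ on $\partial D_r$.

\begin{lemma}[small mass]\label{lem:small}
For every $q>2$ there is $C_0\ge1$ with the following property. Let $f\ge0$ be of class $C^1$ on $[0,\infty)$, and assume that $F(s)=\int_0^sf$ satisfies
\begin{equation}\label{S}
F(s)\le\frac{f(s)}{q\tau}+Ae^{\tau(s-B)_+}\qquad(s\ge0,\ \tau\ge1).
\end{equation}
Let $u\in C^2(\overline D_r)$ be a non-negative solution of $-\Delta u=f(u)$. Suppose that, for some $a\in(0,1]$,
\begin{equation}\label{adm}
\int_{D_r}f(u)\le a,\quad\int_{D_r}|\nabla u|\le8ar,\quad C_0\sqrt A\,r\le a,\quad\bar u(r)\le B-C_0a .
\end{equation}
Then $u(0)\le B$.
\end{lemma}

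\begin{proof}
We find $\beta\in[1/2,1)$, $\rho\in(0,1/20]$ and $C_0$, depending only on $q$, such that \eqref{adm} for $(r,a)$ implies \eqref{adm} for $(\rho r,\beta a)$. Iteration then gives $\bar u(\rho^jr)\le B$ for all $j$, and the lemma follows.

\smallskip\noindent\emph{Step 1: the last three conditions.}
Write $u=h+v$, where $h$ is harmonic and $v\ge0$ is the Green potential of $f(u)$ in $D_r$. The gradient of the Green function is bounded by $1/(\pi|x-x'|)$. Hence $\int_{D_s}|\nabla v|\le2as$ for $s\le r$. It follows that $\int_{D_r}|\nabla h|\le10ar$, and by the mean value property
\[
|\nabla h|\le\frac{40a}{\pi r}\qquad\hbox{in }D_{r/2}.
\]
Therefore
\[
\int_{D_{\rho r}}|\nabla u|\le(2+40\rho)\,a\rho r\le8(\beta a)(\rho r).
\]
The third condition in \eqref{adm} persists because $\rho\le\beta$. Since $-2\pi s\,\bar u'(s)\le a$ for $s\le r$, the fourth persists if
\begin{equation}\label{C0}
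C_0(1-\beta)\ge\log(1/\rho).
\end{equation}

\smallskip\noindent\emph{Step 2: the integral of $F(u)$.}
Take $C_0\ge7$. As $h(0)=\bar u(r)$, we have $h\le B$ in $D_{r/2}$, so $(u-B)_+\le v$ there. Fix $\kappa\in(1/2,1)$ with $\kappa q>2$, and let $\tau=4\pi\kappa/a$. The Brezis--Merle inequality \cite[Theorem 1]{bm} states that $\int_{D_r}e^{\tau v}\le C_\kappa r^2$. By \eqref{S} and \eqref{adm},
\begin{equation}\label{intF}
\int_{D_{r/2}}F(u)\le\Bigl(\frac1{4\pi\kappa q}+\frac{C_\kappa}{C_0^2}\Bigr)a^2 .
\end{equation}

\smallskip\noindent\emph{Step 3: decay of the mass.}
Let $\varrho=f(u)\mathbf 1_{D_r}$ and $\tilde h=u-\Gamma*\varrho$. The difference $\tilde h-h$ comes from the regular part of the Green function, so $|\nabla\tilde h|\le14a/r$ in $D_{r/2}$. Fix a smooth nonincreasing function $\chi$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and set
\[
X(x)=\chi\Bigl(\frac{|x|}{\rho r}\Bigr)x .
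\]
Then $\dv X\le2$, $|X|\le2\rho r$, and $|\mathcal K_X|\le C_1$ for an absolute constant $C_1\ge1$. Moreover $\mathcal K_X=1$ on $D_{\rho r}\times D_{\rho r}$. Since $\int\varrho\,X\cdot\nabla u=-\int F(u)\dv X$, identity \eqref{sym} yields
\[
\frac1{4\pi}\iint\mathcal K_X\varrho\varrho=\int_{D_r}F(u)\dv X+\int_{D_r}\varrho\,X\cdot\nabla\tilde h\le2\int_{D_{r/2}}F(u)+28\rho a^2 .
\]
With $M=\int_{D_{\rho r}}f(u)$, the double integral is at least $M^2-C_1(a^2-M^2)$. Using \eqref{intF},
\[
(1+C_1)M^2\le\Bigl(C_1+\frac2{\kappa q}+112\pi\rho+\frac{8\pi C_\kappa}{C_0^2}\Bigr)a^2 .
\]
Fix $\vartheta$ with $2/(\kappa q)<\vartheta<1$, and put $\beta^2=(C_1+\vartheta)/(C_1+1)$. Choose $\rho$ small, and then $C_0$ large, so that the bracket is at most $C_1+\vartheta$ and \eqref{C0} holds. Then $M\le\beta a$.
\end{proof}

\subsection{Location of the mass}

We use the following known consequence of the moving plane method and the Kelvin transform in dimension two \cite{gnn,dln}. There is $d_0>0$, depending only on $\Omega$, such that every positive solution of $-\Delta u=f(u)$, $u|_{\partial\Omega}=0$, with $f\ge0$ of class $C^1$, is nondecreasing along the inner normal segments of length $d_0$. We take $d_0$ so small that normal coordinates are smooth up to that distance.

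\begin{proof}[Proof of Proposition \ref{p2}]
If the statement is false, there is a sequence of nonlinearities satisfying \eqref{h1} and \eqref{h2}, and of solutions, along which
\[
\delta\to0,\qquad\ve/\delta\to0 .
\]
We omit the index. By Lemma~\ref{lem:basic}, $\limsup t\le1$ and $m\to0$.

\smallskip\noindent\emph{Step 1: integral bounds.}
Since $g$ is nondecreasing, monotonicity along the normals bounds the integral of $g(u)$ within distance $d_0/2$ of $\partial\Omega$ by a multiple of its integral over the next layer of the same width. Hence
\[
m\le\int g(u)\le Cm .
\]
By \eqref{eqw} and Lemma~\ref{lem:basic}, $\|\Delta w\|_{L^1}\le Cm$. Therefore
\begin{equation}\label{wsmall}
\|w\|_{W^{1,1}}+\|w\|_{L^3}\le Cm .
\end{equation}

\smallskip\noindent\emph{Step 2: for every fixed $B'\in(0,B)$, eventually $u\le B$ on $\{t\varphi\le B'\}$.}
The function $f(s)=\lambda s+g(s)$ satisfies \eqref{S} with a larger fixed constant $A$, because $s^2\le Ce^{(s-B)_+}$. Fix $d\le d_0$ such that $2\varphi\le B'$ within distance $d$ of $\partial\Omega$. Put $a=(B-B')/(2C_0)$.

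Let $x_0$ satisfy $\dist(x_0,\partial\Omega)\ge d$ and $t\varphi(x_0)\le B'$. Consider discs centred at $x_0$ of radius $r<d$. By \eqref{wsmall}, the trace inequality and the superharmonicity of $\varphi$,
\[
\int_{D_r}f(u)\le Cr^2+Cm,\qquad\int_{D_r}|\nabla u|\le Cr^2+Cm,\qquad\bar u(r)\le B'+C_rm .
\]
Fix $r$ small. Since $m\to0$, \eqref{adm} eventually holds for all such $x_0$, and Lemma~\ref{lem:small} gives $u(x_0)\le B$. This applies in particular to all points at distance $d$ from $\partial\Omega$. Monotonicity along the normals covers the points closer to the boundary.

\smallskip\noindent\emph{Step 3: the limit measure.}
By \eqref{h1} and \eqref{eqw},
\[
\int_{\{u\le B\}}g(u)\le\ve\int u\le C\ve t=o(m).
\]
So the set $\{u>B\}$ is not empty, and Step 2 gives $\liminf t\ge B$. Thus $m\asymp\delta$ and $\ve=o(m)$. Along a subsequence, $m^{-1}g(u)\,dx$ converges weakly on $\overline\Omega$ to a nonzero measure $\sigma$. By Step 2 and $\limsup t\le1$, $\sigma$ is supported in $\{\varphi\ge B\}$.

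\smallskip\noindent\emph{Step 4: the Pohozaev identity.}
Extend $g(u)$ by zero and put $h=w-\Gamma*g(u)$. Then $-\Delta h=\lambda w-\delta t\varphi$ in $\Omega$. By \eqref{wsmall} and interior estimates, $|\nabla h|\le Cm$ on each compact subset of $\Omega$. For a fixed $X\in C_c^\infty(\Omega;\R^2)$, we have $\int g(u)X\cdot\nabla u=-\int G(u)\dv X$. Together with \eqref{sym} and $G\le\ve g$, this gives
\begin{equation}\label{poho2}
\biggl|\frac1{4\pi}\iint\mathcal K_X\,g(u)g(u)-t\int g(u)X\cdot\nabla\varphi\biggr|\le C\ve m+Cm\int|X|g(u).
\end{equation}

First take $X=\zeta\nabla\varphi$, where $\zeta\ge0$ is a cutoff equal to $1$ on $\{\varphi\ge B\}$. Dividing by $m$, we obtain $\int|\nabla\varphi|^2\,d\sigma=0$. Since $\varphi$ has no critical value in $[B,1)$, $\sigma$ is supported in the finite set $\Sigma$.

Choose $\xi\in\Sigma$ with $\sigma(\{\xi\})>0$. Take $X=\zeta X_\xi$, where $X_\xi$ is given by Lemma~\ref{lem:sigma}, and $\zeta\ge0$ equals $1$ near $\xi$ and has small support. Then $X=0$ on $\Sigma$ and $X\cdot\nabla\varphi\le0$. The bounded kernel $\mathcal K_X$ tends to $1$ at $(\xi,\xi)$, and to $0$ at the other points of $\Sigma\times\Sigma$. Dividing \eqref{poho2} by $m^2$ and passing to the limit, we get
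\[
\frac{\sigma(\{\xi\})^2}{4\pi}\le C\int|X|\,d\sigma=0 .
\]
This contradiction proves the proposition.
\end{proof}

\section{The problem in dimension three}\label{sec5}

We now prove Proposition~\ref{p3}. A pointwise bound is not needed here. We show instead that the energy is small on most planes parallel to the coordinate planes. The Pohozaev identity then controls it on the remaining ones.

\subsection{An estimate on slices}

\begin{lemma}[energy on most planes]\label{lem:slice}
Let $\varrho\ge0$ be bounded and supported in a fixed cube of $\R^3$. Put
\[
v=(1-\Delta)^{-1}\varrho,\qquad\mathcal E(s)=\int_{\R^2}|\nabla v(x',s)|^2\,dx' .
\]
Then, for all $a,\Lambda>0$,
\[
\bigl|\{s:\mathcal E(s)>\Lambda\}\bigr|^2\le\frac C\Lambda\,\|\varrho\|_{L^1}\Bigl(\|\varrho\|_{L^1}+a+\int_{\R^3}\varrho\log_+\frac\varrho a\Bigr),
\]
where $C$ depends only on the cube.
\end{lemma}

\begin{proof}
Write $\varrho_s=\varrho(\cdot,s)$. Take the Fourier transform in $x'$ and put $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. Then
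\[
\hat v(\xi,s)=\frac1{2\langle\xi\rangle}\int_\R e^{-\langle\xi\rangle|s-s'|}\hat\varrho_{s'}(\xi)\,ds' ,
\]
and hence $|\widehat{\nabla v}(\xi,s)|\le\int_\R e^{-\langle\xi\rangle|s-s'|}|\hat\varrho_{s'}(\xi)|\,ds'$. For $j\ge0$ let
\[
b_j(s)=2^{-j}\|\hat\varrho_s\|_{L^2(2^j\le\langle\xi\rangle<2^{j+1})} .
\]
Minkowski's inequality gives $\mathcal E\le C\sum_j(\mathcal Mb_j)^2$, where $\mathcal M$ is the Hardy--Littlewood maximal operator on $\R$. The Fefferman--Stein inequality \cite{fs} states that $\mathcal M$ is bounded from $L^1(\R;\ell^2)$ to $L^{1,\infty}(\R;\ell^2)$. Thus
\begin{equation}\label{weak}
|\{\mathcal E>\Lambda\}|\le C\Lambda^{-1/2}\int_\R\|\varrho_s\|_{H^{-1}(\R^2)}\,ds .
\end{equation}
The kernel of $(1-\Delta)^{-1}$ in $\R^2$ is at most $C(1+\log_+(1/|x'|))$. We use the elementary inequality
\[
z\log\frac1d\le z\log_+\frac za+\frac ad\qquad(z\ge0,\ d>0).
\]
It shows that the two-dimensional potential of $\varrho_s$ is bounded by $C(\|\varrho_s\|_{L^1}+a+\int_{\R^2}\varrho_s\log_+(\varrho_s/a))$. Therefore
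\[
\|\varrho_s\|_{H^{-1}}^2\le C\|\varrho_s\|_{L^1}\Bigl(\|\varrho_s\|_{L^1}+a+\int_{\R^2}\varrho_s\log_+\frac{\varrho_s}a\Bigr).
\]
We insert this in \eqref{weak} and apply the Cauchy--Schwarz inequality over the bounded range of $s$.
\end{proof}

\subsection{Energy estimates}

Suppose that Proposition~\ref{p3} is false. Then there is a sequence of parameters and solutions along which
\begin{equation}\label{seq}
L\delta\to0,\qquad\ve^{3/2}/\delta\to0 .
\end{equation}
In particular $\delta\to0$ and $\ve\to0$. By \eqref{bern}, Lemma~\ref{lem:basic} applies with $A=1$. Hence $\limsup t\le1$, $m\le C\delta$ and $\|w\|_{L^1}\le Cm$.

From \eqref{defy} and $p+1\ge q$ we have
\begin{equation}\label{gfacts}
G(s)=\frac{s-1+p\ve}{p+1}\,g(s)\le\Bigl(\frac{(s-1)_+}q+\ve\Bigr)g(s),\qquad\log_+g(s)\le Ls .
\end{equation}
For the last inequality, note that $y\le s/(p\ve)$, and that $g(s)\le1$ for $s\le1$.

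From now on $g$ and $G$ stand for $g(u)$ and $G(u)$. We measure all terms against
\[
J:=\int|\nabla w|^2+\int(1-\varphi)g+m^2 .
\]
Note that $\int g\le m+J$.

\begin{lemma}[negligible terms]\label{lem:J}
Let $\zeta\ge0$ be a fixed smooth function on $\overline\Omega$, and fix $B\in(0,1)$. Along the sequence,
\begin{gather}
J\ge cm^{5/3},\qquad\|w\|_{L^2}^2+m^2|\log m|=o(J),\label{J1}\\
\int\zeta gw_+\le\int\zeta|\nabla w|^2+o(J),\label{J2}\\
\ve m+\int_{\{u\le B\}}g=o(J),\label{J3}\\
\int\zeta G\le\frac1q\int\zeta|\nabla w|^2+o(J).\label{J4}
\end{gather}
\end{lemma}

\begin{proof}
Let $r=m^{1/3}$. Let $\chi$ be a cutoff equal to $1$ within distance $r$ of $\Sigma$, and to $0$ beyond distance $2r$, with $|\nabla\chi|\le C/r$. Testing \eqref{eqw} with $\chi$ gives $\int g\chi\le C\sqrt{Jr}$. By (M), $1-\varphi\ge c\dist(x,\Sigma)^2$. Hence
\[
m\le\int g\le C\sqrt{Jr}+CJr^{-2},
\]
which implies $J\ge cm^{5/3}$. Nash's inequality gives $\|w\|_{L^2}^2\le CJ^{3/5}m^{4/5}=o(J)$. This proves \eqref{J1}. Estimate \eqref{J2} follows by testing \eqref{eqw} with $\zeta w_+$ and using \eqref{J1}.

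By convexity and \eqref{bern}, $g(s)\le B^{-1}e^{-(1-B)/\ve}s$ for $s\le B$. Also $\int u\le Cm/\delta\le Cm\ve^{-3/2}$. Thus, eventually,
\[
\int_{\{u\le B\}}g\le\ve m .
\]
If $t\ge1/2$, then $m\asymp\delta$, and $\ve m=o(m^{5/3})=o(J)$ by \eqref{seq}. If $t<1/2$, then $w>1/4$ wherever $u>3/4$. In this case
\begin{equation}\label{tsmall}
m\le\int g\le4\int gw_++\ve m ,
\end{equation}
so $m\le CJ$ by \eqref{J2}. In both cases \eqref{J3} follows.

We claim that $(t-1)_+=o(m^{2/3})$. Otherwise $t-1\ge\eta m^{2/3}$ along a subsequence, for a fixed $\eta>0$, and then $m\asymp\delta$. By \eqref{eqw}, the negative part of $w$ satisfies $-\Delta w_-\le\lambda w_-+Cm$. The local maximum principle and $\|w\|_{L^1}\le Cm$ give $w\ge-Cm$ near a point $\xi\in\Sigma$. Hence $u-1\ge\eta m^{2/3}/2$ in a ball about $\xi$ of radius $c\sqrt\eta\,m^{1/3}$. By \eqref{bern},
\[
m=\int g\varphi\ge c_\eta\,m\,\frac{m^{2/3}}\ve .
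\]
This contradicts \eqref{seq} and proves the claim.

Finally, \eqref{gfacts} gives $G\le(w_+/q+(t-1)_++\ve)g$. By the claim, \eqref{J1} and \eqref{J3},
\[
\bigl((t-1)_++\ve\bigr)(m+J)=o(J).
\]
So \eqref{J4} follows from \eqref{J2}.
\end{proof}

Let $X$ be a Lipschitz vector field on $\overline\Omega$. We multiply \eqref{eqw} by $X\cdot\nabla w$, and use
\[
g\,X\cdot\nabla w=X\cdot\nabla G-t\,g\,X\cdot\nabla\varphi .
\]
After an integration by parts, the terms $\lambda w-\delta t\varphi$ contribute $O(\|w\|_{L^2}^2+m^2)$. We obtain the Pohozaev identity
\begin{equation}\label{poho3}
\begin{aligned}
\int\Bigl(\frac12|\nabla w|^2\dv X-\nabla w\cdot DX\,\nabla w\Bigr)&+\frac12\int_{\partial\Omega}|\nabla w|^2X\cdot\nu\\
-t\int g\,X\cdot\nabla\varphi&=\int G\dv X+o(J).
\end{aligned}
\end{equation}
The remainder is uniform for $X$ in bounded subsets of $W^{1,\infty}$.

\begin{lemma}[no concentration away from $\Sigma$]\label{lem:local}
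For every non-negative $\zeta\in C_c^\infty(\Omega\setminus\Sigma)$,
\[
\int\zeta\bigl(|\nabla w|^2+g\bigr)=o(J).
\]
\end{lemma}

\begin{proof}
Let $K\subset\Omega\setminus\Sigma$ be compact and contain $\supp\zeta$ in its interior. On $K$ both $\varphi$ and $1-\varphi$ are bounded below. So
\[
\int_Kg\le C\min\{m,J\},\qquad\int_Kgu\le2\int_Kg+\int gw_+\le CJ .
\]
Put $\varrho=g\mathbf 1_K$ and $v=(1-\Delta)^{-1}\varrho$. Then $\|v\|_{L^2}\le Cm$. In the interior of $K$ we have $-\Delta(w-v)=\lambda w-\delta t\varphi+v$. Caccioppoli's inequality and \eqref{J1} give
\begin{equation}\label{wv}
\int\zeta|\nabla(w-v)|^2=o(J).
\end{equation}
By \eqref{gfacts}, \eqref{J1} and $Lm\to0$,
\[
\|\varrho\|_{L^1}\Bigl(\|\varrho\|_{L^1}+m+\int\varrho\log_+\frac\varrho m\Bigr)\le Cm\bigl(m|\log m|+LJ\bigr)=:\eta^3J,\qquad\eta\to0 .
\]
We apply Lemma~\ref{lem:slice} in the direction $x_i$, with $a=m$ and $\Lambda=\eta J$. Together with \eqref{wv}, it provides a set $Z_i\subset\R$ such that
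\begin{equation}\label{good}
|Z_i|\le C\eta,\qquad\int_{\{x_i\notin Z_i\}}\zeta|\nabla w|^2=o(J).
\end{equation}

Let $\psi_i(s)=|Z_i\cap(-\infty,s)|$, so that $\psi_i'=\mathbf 1_{Z_i}$ and $0\le\psi_i\le C\eta$. Use \eqref{poho3} with $X=\zeta(x)\psi_i(x_i)e_i$. Every term in which $\psi_i$ is not differentiated is $O(\eta J)$. Hence
\[
\int_{\{x_i\in Z_i\}}\zeta\Bigl(\frac12|\nabla w|^2-(\partial_iw)^2\Bigr)\le\int\zeta G+o(J).
\]
By \eqref{good}, the integral on the left may be extended to all of $\Omega$. Summing over $i=1,2,3$ and using \eqref{J4},
\[
\frac12\int\zeta|\nabla w|^2\le\frac3q\int\zeta|\nabla w|^2+o(J).
\]
Since $q>6$, this gives $\int\zeta|\nabla w|^2=o(J)$.

On $K$ we eventually have $t\varphi\le1-2b$ for a fixed $b>0$. So at each point of $K$ either $u\le1-b$ or $w\ge b$. Now \eqref{J2} and \eqref{J3} give $\int\zeta g=o(J)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p3}]
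Modify the field $X$ of (E$_q$) away from $\partial\Omega$ so that $X=x-\xi$ near each $\xi\in\Sigma$. Choose a smooth $\zeta\ge\max\{0,\dv X\}$ which equals $\dv X$ near $\partial\Omega\cup\Sigma$. The boundary term in \eqref{poho3} is non-negative, so \eqref{J4} gives
\[
\int\Bigl[\Bigl(\frac12\dv X-\frac\zeta q\Bigr)|\nabla w|^2-\nabla w\cdot DX\,\nabla w-t\,g\,X\cdot\nabla\varphi\Bigr]\le o(J).
\]
In a fixed neighbourhood of $\partial\Omega\cup\Sigma$ the integrand is at least $c|\nabla w|^2+c\,t(1-\varphi)g$. Near $\partial\Omega$ this follows from (E$_q$) and Hopf's lemma. Near $\Sigma$ it follows from (M) and $q>6$. The rest of $\Omega$ is a compact subset of $\Omega\setminus\Sigma$, to which Lemma~\ref{lem:local} applies. Therefore
\[
\int|\nabla w|^2+t\int(1-\varphi)g=o(J).
\]
If $t\ge1/2$, this and \eqref{J1} give $J=o(J)$. If $t<1/2$, then \eqref{tsmall}, \eqref{J2} and \eqref{J3} give $\int g=o(J)$, and again $J=o(J)$. Since $J>0$, this is a contradiction.
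\end{proof}

\section{Genericity of the geometric conditions}\label{sec6}

It remains to prove Proposition~\ref{pgen}.

\subsection{Nondegenerate maximum points}

If $\Omega_n\to\Omega$ in the $C^1$ topology, the normalized eigenfunctions, extended by zero, converge uniformly and in $C^2_{\rm loc}(\Omega)$. Hence (M) is open.

Density is in the spirit of Uhlenbeck's results \cite{uhl}, and we give a direct proof. We may assume that $\partial\Omega$ is real analytic, since such domains are dense. Then $\varphi$ extends analytically across $\partial\Omega$ \cite{mn}. The extension solves the same equation, and $\nabla\varphi\ne0$ on $\partial\Omega$. For $\alpha\in\R^{2N}$ set
\[
\varphi_\alpha=\varphi+\sum_{i=1}^N\Bigl(\alpha_i\cos\bigl(\sqrt{\lambda_1}\,x_i\bigr)+\alpha_{N+i}\sin\bigl(\sqrt{\lambda_1}\,x_i\bigr)\Bigr).
\]
For small $\alpha$, the set where $\varphi_\alpha>0$ in a small neighbourhood of $\overline\Omega$ is a smooth domain close to $\Omega$. As $-\Delta\varphi_\alpha=\lambda_1\varphi_\alpha$, the function $\varphi_\alpha$ is a first eigenfunction of that domain. For each $x$, the affine map $\alpha\mapsto\nabla\varphi_\alpha(x)$ is onto. By parametric transversality, $\varphi_\alpha$ is a Morse function for almost every $\alpha$. Thus (M) is dense.

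\subsection{Expanding vector fields on the boundary}

Condition (E$_q$) consists of strict inequalities involving only the points of $\partial\Omega$ and the normal. It is therefore open. To prove that it is dense, we approximate a given smooth domain $D\subset\R^3$ by a union of small balls.

\smallskip\noindent\emph{Step 1: the union of balls.}
Let $d$ be the signed distance to $\partial D$, negative in $D$. Fix small numbers $\eta,r>0$. Choose a finite set $P\subset\overline D$ such that every point of $\overline D$ is within distance $\eta r$ of $P$. Put
\[
\psi_c(x)=\tfrac12\bigl(|x-c|^2-r^2\bigr)\quad(c\in P),\qquad S=\Bigl\{x:\min_{c\in P}\psi_c(x)=0\Bigr\}.
\]
We call $c$ \emph{active} at $x\in S$ if $\psi_c(x)=0$. On $S$ we have $(1-\eta)r\le d\le r$. If $c$ is active at $x$, Taylor's formula and $d(c)\le0$ give
\[
\nabla d(x)\cdot\nabla\psi_c(x)\ge(1-\eta-Cr)r,\qquad|\nabla\psi_c(x)|=r .
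\]
So the active gradients make an angle with $\nabla d(x)$ which tends to zero with $\eta$ and $r$. In particular, their mutual scalar products are positive.

\smallskip\noindent\emph{Step 2: the vector field.}
We call a smooth field $X$ \emph{good} at $x\in S$ if \eqref{expand} holds at $x$ and $X\cdot\nabla\psi_c>0$ at $x$ for every active $c$. The set of good points is open in $S$. Let $S^j$ be the compact set of points of $S$ with at least $j$ active centres. It is empty for large $j$, and $S^1=S$. We construct a field which is good on $S^j$ by descending induction on $j$, starting from $X=0$.

Suppose that $X$ is good on $S^{j+1}$. The points of $S^j$ where it is not good form a compact set disjoint from $S^{j+1}$. This set is the union of compact sets $K_I$, indexed by the subsets $I\subset P$ with $j$ elements, such that the active centres on $K_I$ are exactly those in $I$. Let
\[
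\psi_I=\frac1j\sum_{c\in I}\psi_c ,
\]
so that $D^2\psi_I$ is the identity matrix. Choose a smooth $\phi_I\ge0$, positive on $K_I$, with compact support in $\{\psi_c>0\hbox{ for all }c\notin I\}$. Define
\[
W_I=\phi_I\nabla\psi_I-\psi_I\nabla\phi_I .
\]
At a point of $S^j\cap\supp\phi_I$, the active centres are exactly those in $I$. So $\psi_I=0$ there, and
\[
W_I=\phi_I\nabla\psi_I,\qquad\tfrac12\bigl(DW_I+DW_I^{\,T}\bigr)=\phi_I\operatorname{Id}.
\]
The terms containing $\nabla\phi_I$ drop out of the second identity because they are antisymmetric. By Step 1 and $q>6$, adding $T\sum_IW_I$ to $X$, with $T>0$, preserves every good point of $S^j$. For large $T$ it makes all points of the sets $K_I$ good. This completes the induction, and gives a field $X$ which is good on $S$.

\smallskip\noindent\emph{Step 3: smoothing.}
For large $\beta$ set
\[
\Psi=-\frac1\beta\log\sum_{c\in P}e^{-\beta\psi_c},\qquad\Omega=\{\Psi<0\}.
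\]
As $\beta\to\infty$, $\Psi\to\min_c\psi_c$ uniformly, so the zeros of $\Psi$ accumulate only on $S$. If zeros $x_\beta$ converge to $x\in S$, every limit point of $\nabla\Psi(x_\beta)$ is a convex combination of the active gradients at $x$. Hence, for large $\beta$, at every zero of $\Psi$ we have $X\cdot\nabla\Psi>0$, inequality \eqref{expand} holds, and $\nabla\Psi$ makes a small angle with $\nabla d$. Moreover $\Psi<0$ on $\{d\le r/2\}$ and $\Psi>0$ on $\{d\ge2r\}$.

It follows that $\partial\Omega$ is a smooth normal graph over $\partial D$, whose height and slope tend to zero with $r$ and $\eta$. Thus $\Omega$ is $C^1$-close to $D$ and satisfies (E$_q$). This completes the proof of Proposition~\ref{pgen}.\qed

\end{document}
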